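# THE DIELECTRIC CONSTANT OF THE RINDLER VACUUM: ACCELERATED POLARONS AND THE LARMOR FORCE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Alexander and Gerlach asked whether the Rindler vacuum modifies the Coulomb energy of two uniformly accelerated charges by a dielectric constant. We answer this question in spinor electrodynamics, to first order in the fine structure constant $\alpha$, for all temperatures from zero to the Unruh temperature.

For every electron mass $m>0$ and all accelerations, the long-range energy is the classical one divided by a constant, which we give as a single integral. Below the Unruh temperature this constant is less than one. For two charges of acceleration $a\ll m$ in the Rindler vacuum it is $1-17\alpha a^2/(180\pi m^2)$. For $m=0$ we find the complete dielectric function and the energy at all separations.

The attraction between a charge and the event horizon, which classically equals the Larmor power $P$, also determines the polaron energy. For $a\ll m$ the self-energy of a charge in the Rindler vacuum exceeds that in the Minkowski vacuum by $17\alpha P/(720\pi m^2)$.

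## I. MOTIVATION AND INTRODUCTION

In an inertial frame, virtual electron pairs alter Coulomb's law only within about a Compton wavelength of the source. Once the charge has been renormalized, the long-range dielectric constant of the vacuum is one.

A uniformly accelerated frame has a whole family of equilibrium states. One of them is the Minkowski vacuum, which is thermal at the Unruh temperature [1]. The ground state is a different one, the Rindler vacuum [2]. Alexander and Gerlach [3] gave the spectral decomposition of the classical Coulomb energy in this frame. They showed that a charge attracts the charge it induces on the horizon with a force equal to its Larmor power. They closed by comparing an accelerated charge to a polaron, and asked whether the Rindler vacuum has a dielectric constant.

Free photons cannot supply one. A static source only displaces a linear field, and the resulting energy is the same in every state. Photon exchange in this frame was analyzed by Lenz, Ohta and Yazaki [4]. The question must therefore be put to the charged fields.

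The closest earlier work is that of Linet [5], who found the order-$\alpha$ potential of an accelerated charge in the *Minkowski* vacuum. Other temperatures were considered by Diakonov and Bazarov [6], who used a massless $\lambda\phi^4$ model in place of electrodynamics and found a thermal mass. Charged scalar modes in a uniform field were studied by Gabriel and Spindel [7]. We know of no earlier calculation of the electrodynamic response to an accelerated point charge in the Rindler vacuum.

The work below has four parts.

1. Sections II–IV reduce the state-dependent part of the Coulomb energy to a convergent integral, and find the polarization caused by a uniform field.

2. Section V obtains the dielectric constant for all $m>0$ and all accelerations, Eqs. (5.2) and (5.3).

3. Section VI obtains, for $m=0$, the dielectric function that enters the spectral decomposition of Ref. [3], Eq. (6.5). It also proves that cooling strengthens the interaction at every separation.

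4. Section VII shows that at small acceleration the polaron energy is a fixed multiple of the Larmor force on the horizon, Eqs. (7.4) and (7.5).

We use Gaussian units with $\hbar=c=1$ and $e^2=\alpha$. All results are of first order in $\alpha$ and bilinear in the external charges.

## II. COULOMB ENERGY IN AN EQUILIBRIUM STATE

### A. The Classical Field

The metric is $ds^2=-\xi^2d\tau^2+d\xi^2+d\mathbf y^2$, with $\mathbf y\in\mathbb R^2$. All energies are conjugate to $\tau$. The optical metric $(d\xi^2+d\mathbf y^2)/\xi^2$ is that of hyperbolic space $H^3$. Its volume element is $dv=d\xi\,d^2y/\xi^3$, and its distance $\chi$ is given by

$$\cosh\chi(x,x')=\frac{\xi^2+\xi'^2+|\mathbf y-\mathbf y'|^2}{2\xi\xi'} .$$

Let the charge $q_i$ rest at $x_i=(\xi_i,\mathbf y_i)$, so that its acceleration is $a_i=1/\xi_i$. Put $r=|\mathbf y_1-\mathbf y_2|$. The potential of a unit charge and the classical energy are [3]

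$$\varphi_i(x)=\coth\chi(x,x_i)-1,\qquad V_{\rm cl}=q_1q_2\,\varphi_1(x_2).\tag{2.1}$$

Three elementary consequences will be needed:

$$V_{\rm cl}\sim\frac{2q_1q_2\,\xi_1^2\xi_2^2}{r^4}\quad(r\to\infty),\qquad \int\varphi_i\,d^2y=2\pi\min(\xi,\xi_i)^2,\tag{2.2}$$

$$\varphi_i=-\tfrac12\,\mathcal E_i(\mathbf y)\,\xi^2+O(\xi^4),\qquad \mathcal E_i=-\frac{4\xi_i^2}{(\xi_i^2+|\mathbf y-\mathbf y_i|^2)^2}.\tag{2.3}$$

Here $q_i\mathcal E_i$ is the electric field on the horizon.

### B. The States of the Electron Field

Relative to the measure $d\xi\,d^2y/\xi$, the one-particle Dirac Hamiltonian is

$$H=-i\hat\alpha_1\,\xi\partial_\xi+\xi\,(\hat{\boldsymbol\alpha}_\perp\!\cdot\mathbf p+\hat\beta m).\tag{2.4}$$

The horizon lies at infinite optical distance, so no boundary condition is needed there. In a static potential $\varphi$ which vanishes on the horizon, the equilibrium state at temperature $\theta/2\pi$ has occupation numbers $[e^{2\pi(H+e\varphi)/\theta}+1]^{-1}$. We take $0\le\theta\le1$. The value $\theta=1$ gives the Minkowski vacuum, and $\theta=0$ the Rindler vacuum.

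The difference of the occupation numbers at energy $\nu$,

$$g(\nu)=\frac1{e^{2\pi\nu/\theta}+1}-\frac1{e^{2\pi\nu}+1},$$

is odd and satisfies $|g|\le e^{-2\pi|\nu|}$. The standard sine transform of the Fermi function gives, for $|{\rm Im}\,s|<\pi$,

$$\int_{-\infty}^\infty g(\nu)\sin2\nu s\,d\nu=-\tfrac12h(s),\qquad h(s)=\frac{\theta}{\sinh\theta s}-\frac1{\sinh s}.\tag{2.5}$$

At $\theta=0$ the first term of $h$ is $1/s$. Expanding in $s$, one finds

$$\int g\,\nu\,d\nu=-\frac{1-\theta^2}{24},\qquad \int g\,\nu\left(\nu^2+\tfrac14\right)d\nu=-\frac{(1-\theta^2)(17+7\theta^2)}{960}.\tag{2.6}$$

### C. The Response

Let $V_\theta$ be the interaction energy, or free energy if $\theta>0$. At order $\alpha$ it is the classical energy plus the energy of one charge in the field of the polarization cloud of the other. No spatial current is induced, because the states are invariant under time reversal.

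For $\theta=1$ and $m>0$ this is the known Uehling correction [5]. It is a superposition of massive vector exchanges:

$$V_1=V_{\rm cl}+\frac{\alpha q_1q_2\,\xi_1\xi_2}{3\pi^2}\int_{4m^2}^\infty\frac{d\lambda^2}{\lambda^2}\Big(1+\frac{2m^2}{\lambda^2}\Big)\sqrt{1-\frac{4m^2}{\lambda^2}}\int_0^{2\pi}\frac{\lambda K_1(\lambda d)}{d}\cos\vartheta\,d\vartheta ,\tag{2.7}$$

where $d^2=\xi_1^2+\xi_2^2-2\xi_1\xi_2\cos\vartheta+r^2$. Thus $V_1-V_{\rm cl}$ decays exponentially with the separation.

Our task is to find $V_\theta-V_1$. The subtractions which renormalize the current are local and independent of the state, so they cancel in this difference. The charge densities of the two states differ by

$$e\,{\rm tr}\,g(H+e\varphi)(x,x).$$

This vanishes at $\varphi=0$, because $g$ is odd and the local density of states is even. To linearize it, write

$$R_\nu=(\nu+i0-H)^{-1}=G_\nu-i\pi D_\nu,\qquad D_\nu=\delta(\nu-H),$$

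with $G_\nu$ Hermitian. The resolvent identity shows that a perturbation $U$ changes $D_\nu$ by $D_\nu UG_\nu+G_\nu UD_\nu$. Consequently

$$V_\theta-V_1=\alpha q_1q_2\,B(\varphi_1,\varphi_2),\tag{2.8}$$

$$B(f,f')=\int d\nu\,g\;{\rm Tr}\,[fD_\nu f'G_\nu+fG_\nu f'D_\nu]=2\,{\rm Re}\int d\nu\,g\;{\rm Tr}\,[fD_\nu f'R_\nu].\tag{2.9}$$

The last equality holds because ${\rm Tr}\,[fD_\nu f'D_\nu]$ is real. The form $B$ is symmetric. Building up a single charge from zero shows that its self-energy changes by

$$U_\theta-U_1=\tfrac12\alpha q^2B(\varphi_1,\varphi_1).\tag{2.10}$$

## III. THE REDUCED DIRAC EQUATION

### A. Modes and Resolvent

Let $m>0$. At transverse momentum $\mathbf p$ put

$$M=\sqrt{\mathbf p^2+m^2},\qquad z=M\xi,\qquad \Gamma_{\mathbf p}=(\hat{\boldsymbol\alpha}_\perp\!\cdot\mathbf p+\hat\beta m)/M .$$

The matrices $\hat\alpha_1$ and $\Gamma_{\mathbf p}$ anticommute and square to one. Hence we may work with

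$$H_M=-i\sigma_3\,z\partial_z+z\sigma_2$$

and recover all $4\times4$ kernels by the substitution $\sigma_3\to\hat\alpha_1$, $\sigma_2\to\Gamma_{\mathbf p}$. This substitution doubles traces.

The eigenvalue equation is $z\partial_zu=\Omega u$, where $\Omega=i\nu\sigma_3-z\sigma_1$. The Bessel recurrences give its familiar solutions [8],

$$u=\sqrt z\begin{pmatrix}K_{1/2-i\nu}(z)\\ K_{1/2+i\nu}(z)\end{pmatrix},\qquad v=\sqrt z\begin{pmatrix}-I_{1/2-i\nu}(z)\\ I_{-1/2-i\nu}(z)\end{pmatrix},\qquad u_+v_--u_-v_+=1.\tag{3.1}$$

The solution $u$ decays as $z\to\infty$. The solution $v$ decays as $z\to0$ when ${\rm Im}\,\nu>0$. Near $z=0$ the two components of $u$ are plane waves in $\ln z$, each of squared modulus $\pi/(2\cosh\pi\nu)$. Normalizing them, and imposing the jump condition on the resolvent, we get

$$D_\nu(z,z')=\frac{\cosh\pi\nu}{\pi^2}\,u(z)u(z')^T\sigma_1,\qquad R_\nu(z,z')=\begin{cases}-i\,u(z)v(z')^T\sigma_1,&z>z',\\ -i\,v(z)u(z')^T\sigma_1,&z<z'.\end{cases}\tag{3.2}$$

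For real $z$ and $\nu$ one has $u^T\sigma_1=u^\dagger$.

Let a tilde denote the Fourier transform in $\mathbf y$. Then Eq. (2.9) becomes

$$B(f,f')={\rm Re}\int\!\frac{d^2k}{(2\pi)^2}\iint\frac{d\xi\,d\xi'}{\xi\xi'}\;\tilde f(\mathbf k,\xi)^*\,b(\mathbf k;\xi,\xi')\,\tilde f'(\mathbf k,\xi'),\tag{3.3}$$

$$b(\mathbf k;\xi,\xi')=2\int d\nu\,g\int\!\frac{d^2p}{(2\pi)^2}\,{\rm tr}\,[D_{\nu,\mathbf p+\mathbf k}(\xi,\xi')\,R_{\nu,\mathbf p}(\xi',\xi)].\tag{3.4}$$

### B. Localization of the Response

We claim that $b$ is analytic in $\mathbf k$ for $|{\rm Im}\,\mathbf k|\le m/2$, and that in this strip

$$|b(\mathbf k;\xi,\xi')|\le\frac{C}{\xi\xi'}\,e^{-m(\xi+\xi')/2},\tag{3.5}$$

where $C$ is a numerical constant.

First consider $R$, whose momentum stays real. The integral representation of $K$ gives

$$|K_{1/2\pm i\nu}(z)|\le K_{1/2}({\rm Re}\,z).$$

The ratio $|\Gamma(x+i\nu)|/\Gamma(x)$ increases with $x>0$, and equals $(\cosh\pi\nu)^{-1/2}$ at $x=\frac12$. The power series of $I$ therefore gives, for $z>0$,

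$$|I_{\pm1/2-i\nu}(z)|\le(\cosh\pi\nu)^{1/2}I_{\pm1/2}(z).$$

So each entry of $R_\nu$ in (3.2) is at most $(\cosh\pi\nu)^{1/2}e^{-z_>}\cosh z_<\le(\cosh\pi\nu)^{1/2}$.

Next consider $D$ at the complex momentum $\mathbf p'+i\boldsymbol\kappa$, with $|\boldsymbol\kappa|\le m/2$. Put $M_0^2=\mathbf p'^2+m^2$. Then ${\rm Re}\,M\ge\frac{\sqrt3}2M_0$ and $|M|\le\frac{\sqrt5}2M_0$. Hence $\Gamma$ is bounded, and the entries of $D_\nu$ are at most

$$C\cosh\pi\nu\;e^{-\sqrt3M_0(\xi+\xi')/2}.$$

The momentum integral of the exponential is at most $C(\xi+\xi')^{-2}e^{-m(\xi+\xi')/2}$. The integral of $|g|\cosh^{3/2}\pi\nu$ converges. This proves (3.5).

For a region $Q$ of the transverse plane define

$$\|f\|_Q=\int_0^\infty\xi^{-2}e^{-m\xi/2}\,\|f(\xi,\cdot)\|_{L^2(Q)}\,d\xi .$$

Plancherel's theorem and (3.5) give

$$|B(f,f')|\le C\,\|f\|_{\mathbb R^2}\|f'\|_{\mathbb R^2}.\tag{3.6}$$

The norm of $\varphi_i$ is finite. Indeed $\varphi_i=O(\xi^2)$ at the horizon, and $\|\varphi_i(\xi,\cdot)\|_{L^2}^2$ diverges only logarithmically at $\xi=\xi_i$. So both (2.8) and (2.10) are finite.

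Now let $Q,Q'$ be squares of side $1/m$ whose centers are a distance $|Q-Q'|$ apart. Conjugation by $e^{\boldsymbol\kappa\cdot\mathbf y}$ shifts the argument of $b$ by an imaginary vector, as in the method of Combes and Thomas [9]. Taking $\boldsymbol\kappa$ of length $m/2$ along the line of centers, we obtain

$$|B(f1_Q,f'1_{Q'})|\le C\,e^{-m|Q-Q'|/2}\,\|f\|_Q\|f'\|_{Q'}.\tag{3.7}$$

## IV. POLARIZATION BY A UNIFORM FIELD

For potentials that depend only on $\xi$, the response per unit area is the symmetric form

$$B_0(\psi,\psi')={\rm Re}\iint\frac{d\xi\,d\xi'}{\xi\xi'}\,\psi(\xi)\,b(0;\xi,\xi')\,\psi'(\xi').$$

A uniform electric field has a potential proportional to $\xi^2$. We shall evaluate $B_0(\psi,\xi^2)$ for any $\psi$ with $|\psi|\le C\xi^2$.

Following the idea of Dalgarno and Lewis [10], we solve directly for $w=R_\nu z^2u$. The result is

$$w=Zu,\qquad Z=i\left(\nu^2+\tfrac14\right)(\sigma_3-1)-z\left(\tfrac12\sigma_2+\nu\sigma_1\right).\tag{4.1}$$

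To verify it, note that $\nu-H_M=i\sigma_3(z\partial_z-\Omega)$. The Pauli algebra gives

$$z\partial_zZ+[Z,\Omega]=-i\sigma_3z^2,$$

so that $(\nu-H_M)Zu=z^2u$. Both $Zu$ and $R_\nu z^2u$ decay at infinity, so they differ by a multiple of $u$. The upper components of both vanish as $z\to0$, while that of $u$ does not. Hence they are equal.

Put $\mu=\frac12-i\nu$. The first term of $Z$ is anti-Hermitian, and the second gives

$${\rm Re}\,u^\dagger w=2z^2\,{\rm Im}\,[\mu K_\mu(z)^2].$$

Inserting this in (3.4), with a factor 2 from the trace, we find

$$B_0(\psi,\xi^2)=\frac4{\pi^3}\int_m^\infty M\,dM\int_0^\infty\xi\,\psi(\xi)\,J(M\xi)\,d\xi,\tag{4.2}$$

$$J(z)=\int g\,\cosh\pi\nu\;{\rm Im}\,[\mu K_\mu(z)^2]\,d\nu .$$

The energy integral can be done. Use [11]

$$K_\mu(z)^2=2\int_0^\infty K_0(2z\cosh s)\cosh2\mu s\,ds,$$

together with ${\rm Im}\,[\mu\cosh2\mu s]=-\frac12\partial_s(\cosh s\,\sin2\nu s)$. An integration by parts in $s$ gives

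$$J(z)=2z\int_0^\infty K_1(2z\cosh s)\,\sinh s\,\cosh s\;S(s)\,ds,$$

where $S(s)=-\int g\cosh\pi\nu\,\sin2\nu s\,d\nu$. By Eq. (2.5), $S(s)=\frac12{\rm Re}\,h(s+i\pi/2)$. Explicitly,

$$S(s)=\frac{\theta\cos(\pi\theta/2)\,\sinh\theta s}{\cosh2\theta s-\cos\pi\theta},\qquad S(s)\big|_{\theta=0}=\frac{2s}{4s^2+\pi^2}.\tag{4.3}$$

Finally, $\int_m^\infty M^2K_1(cM)\,dM=m^2K_2(cm)/c$. Therefore

$$B_0(\psi,\xi^2)=\frac{4m^2}{\pi^3}\int_0^\infty d\xi\;\xi\,\psi(\xi)\int_0^\infty S(s)\,\sinh s\;K_2(2m\xi\cosh s)\,ds.\tag{4.4}$$

The weight $S$ is positive for every $\theta<1$. The extra induced charge thus has the same sign as the potential, which is opposite to the behavior of a plasma.

Two special integrals will be needed. For the first, take $\psi=\xi^2$ in (4.2) and use [11]

$$\int_0^\infty z^3K_\mu^2\,dz=\tfrac13\Gamma(2+\mu)\Gamma(2-\mu)=\frac{\pi(1+\mu)(\nu^2+\frac14)}{3\cosh\pi\nu}.$$

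Since ${\rm Im}\,[\mu(1+\mu)]=-2\nu$, Eq. (2.6) yields

$$B_0(\xi^2,\xi^2)=\frac{(1-\theta^2)(17+7\theta^2)}{720\pi^2m^2}.\tag{4.5}$$

For the second, use $\int_0^\infty\sin2\nu s\,\sinh s\,{\rm sech}^2s\,ds=\pi\nu/\cosh\pi\nu$. With (2.6) this gives

$$\int_0^\infty S(s)\,\frac{\sinh s}{\cosh^2s}\,ds=\frac{\pi(1-\theta^2)}{24}.\tag{4.6}$$

## V. INTERACTION BETWEEN DISTANT CHARGES

Let $r\to\infty$ with $m>0$, $\xi_1$ and $\xi_2$ fixed. Near either charge the field of the other becomes uniform. We now show that this determines the limit.

Put $\rho=|\mathbf y-\mathbf y_i|$. For $\rho\ge\xi_i$ one has $\cosh\chi\ge\sqrt2$, and hence $\varphi_i\le C\xi^2\xi_i^2/\rho^4$. For squares of side $1/m$ it follows that

$$\|\varphi_i\|_Q\le C\,(1+|Q-\mathbf y_i|)^{-4}.$$

In this section constants may depend on $m$, $\xi_1$ and $\xi_2$. Let $\Pi_i$ be the half-plane of points nearer to $\mathbf y_i$ than to the other charge. Split $\varphi_1=\varphi_11_{\Pi_1}+\varphi_11_{\Pi_2}$.

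For the first piece, hold $\mathbf y_1$ fixed and tile the plane with squares. If $Q$ meets $\Pi_1$, then

$$r\le C\,(1+|Q-Q'|)\,(1+|Q'-\mathbf y_2|).$$

By (3.7), the terms of the double series for $r^4B(\varphi_11_{\Pi_1},\varphi_2)$ are therefore bounded by

$$C\,\|\varphi_1\|_Q\,(1+|Q-Q'|)^4\,e^{-m|Q-Q'|/2}.$$

This bound is summable and independent of $r$. On each fixed $Q'$, the function $r^4\varphi_2$ tends to $2\xi_2^2\xi^2$ in the norm $\|\cdot\|_{Q'}$. So we may pass to the limit term by term. Summing over $Q'$ selects $\mathbf k=0$ in (3.3). With (2.2), the limit is $4\pi\xi_2^2\,B_0(\min(\xi,\xi_1)^2,\xi^2)$.

For the second piece, hold $\mathbf y_2$ fixed. Now $r^4\|\varphi_11_{\Pi_2}\|_Q\le C$ for all $Q$, and the same argument gives the same limit with the labels exchanged. Altogether,

$$\lim_{r\to\infty}r^4B(\varphi_1,\varphi_2)=4\pi\xi_1^2\xi_2^2\sum_{i=1,2}\frac{B_0(\min(\xi,\xi_i)^2,\xi^2)}{\xi_i^2}.\tag{5.1}$$

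The $\xi$ integral in (4.4) is now elementary. From $(z^3K_3)'=-z^3K_2$ and $(zK_1+2K_0)'=-zK_2$ we get

$$N(x)\equiv\int_0^\infty z\,\min(z/x,1)^2K_2(z)\,dz=\frac8{x^2}-\frac{8K_1(x)}x-2K_0(x).$$

The Minkowski correction (2.7) does not contribute at order $r^{-4}$. We arrive at the principal result. **For every $m>0$ and all accelerations, to first order in $\alpha$,**

$$\boxed{\;\frac1{\epsilon_\infty}\equiv\lim_{r\to\infty}\frac{V_\theta}{V_{\rm cl}}=1+\eta(m/a_1)+\eta(m/a_2),\;}\tag{5.2}$$

$$\boxed{\;\eta(x)=\frac{2\alpha}{\pi^2}\int_0^\infty S(s)\,\frac{\sinh s}{\cosh^2s}\,N(2x\cosh s)\,ds.\;}\tag{5.3}$$

The weight $S$ is given by (4.3). The defining integral shows that $N$ is positive and strictly decreasing. Hence, for every $\theta<1$, the dielectric constant is less than one, and it decreases as either acceleration grows.

For $a\ll m$, the term $8/x^2$ of $N$ reproduces (4.5), and the other terms are exponentially small:

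$$\eta=c_\theta\,\frac{a^2}{m^2}+O(\alpha e^{-2m/a}),\qquad c_\theta\equiv\frac{\alpha(1-\theta^2)(17+7\theta^2)}{360\pi}.\tag{5.4}$$

For $a\gg m$, use $N(x)=-2\ln x+O(1)$ at small $x$, together with (4.6):

$$\eta=\frac{\alpha}{6\pi}(1-\theta^2)\ln\frac am+O(\alpha).\tag{5.5}$$

In particular, two charges of equal acceleration $a\ll m$ in the Rindler vacuum see

$$\epsilon_\infty\simeq1-\frac{17\alpha}{180\pi}\,\frac{a^2}{m^2}.\tag{5.6}$$

## VI. SPECTRAL REPRESENTATION

### A. The Massless Kernel

For $m=0$, and relative to the measure $dv$, the Hamiltonian is the Dirac operator of $H^3$. It splits into two chiral parts $\mp i\boldsymbol\sigma\cdot\nabla$. Let $\mathbf n$ be the unit tangent to the geodesic from $x'$ to $x$, and identify spinors by parallel transport along it [12].

The resolvent of the first chiral part has the form $A_0(\chi)+A_1(\chi)\,\boldsymbol\sigma\cdot\mathbf n$. For $\chi>0$ its coefficients obey

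$$\nu A_0+i\left(A_1'+A_1\coth\tfrac\chi2\right)=0,\qquad \nu A_1+i\left(A_0'+A_0\tanh\tfrac\chi2\right)=0 .$$

The outgoing solution with the flat-space singularity is

$$A_0=-\frac{e^{i\nu\chi}}{4\pi\sinh\chi}\left(\nu+\tfrac i2\tanh\tfrac\chi2\right),\qquad A_1=-\frac{e^{i\nu\chi}}{4\pi\sinh\chi}\left(\nu+\tfrac i2\coth\tfrac\chi2\right),$$

as substitution confirms. Reversing either the chirality or the order of the two points changes the sign of the $A_1$ term. Hence

$${\rm tr}\,R_\nu(x,x')R_\nu(x',x)=4(A_0^2-A_1^2)=-\frac1{4\pi^2\sinh^2\chi}\,\frac d{d\chi}\,\frac{e^{2i\nu\chi}}{\sinh\chi}.\tag{6.1}$$

The kernel in (2.9) is $-1/\pi$ times the imaginary part of (6.1), integrated against $g$. No contact term arises, since $D_\nu$ is smooth and $G_\nu=O(\chi^{-2})$ is locally integrable. Equation (2.5) then gives

$$B(f,f')=\iint f(x)\,\Lambda(\chi)\,f'(x')\,dv\,dv',\qquad \Lambda=-\frac{F'(\chi)}{8\pi^3\sinh^2\chi},\tag{6.2}$$

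$$F(\chi)=\frac1{\sinh\chi}\left(\frac\theta{\sinh\theta\chi}-\frac1{\sinh\chi}\right),\qquad F(0)=\frac{1-\theta^2}6.\tag{6.3}$$

The kernel $\Lambda$ is $O(1/\chi)$ at the origin and $O(e^{-3\chi})$ at infinity.

### B. The Dielectric Function

The waves $\xi K_{i\omega}(k\xi)e^{i\mathbf k\cdot\mathbf y}$ of Ref. [3] are eigenfunctions of $-\Delta_{H^3}$ with eigenvalue $\omega^2+1$. A radial kernel $f(\chi)$ acts on them as multiplication by

$$\hat f(\omega)=\frac{4\pi}\omega\int_0^\infty f(\chi)\,\sinh\chi\,\sin\omega\chi\,d\chi .$$

In particular $\hat\varphi=4\pi/(\omega^2+1)$. The multiplier of $V_\theta-V_1$ is $\alpha q_1q_2\hat\varphi^2\hat\Lambda$. To first order in $\alpha$, therefore,

$$V_\theta-V_1=2q_1q_2\int_0^\infty\! d\omega\int\frac{d^2k}{2\pi}\,\frac{2\omega\sinh\pi\omega}{\pi^2}\,\frac{\xi_1\xi_2K_{i\omega}(k\xi_1)K_{i\omega}(k\xi_2)}{\omega^2+1}\,e^{i\mathbf k\cdot(\mathbf y_1-\mathbf y_2)}\left[\frac1{\epsilon(\omega)}-1\right],\tag{6.4}$$

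$$\boxed{\;\epsilon(\omega)=1+\frac{2\alpha}{\pi(\omega^2+1)}\int_0^\infty F'(\chi)\,\frac{\sin\omega\chi}{\omega\sinh\chi}\,d\chi .\;}\tag{6.5}$$

With the bracket replaced by one, the right side of (6.4) is the classical decomposition, Eq. (6.17) of Ref. [3], where a factor $\xi_0$ should be restored. Thus $\epsilon(\omega)$ is the dielectric function relative to the Minkowski vacuum.

The Fourier transform of $\frac14T(s)$, with $T(s)=(1+|s|)e^{-|s|}$, is $(\omega^2+1)^{-2}$. Inverting the sine transform gives the energy at every separation $\chi=\chi(x_1,x_2)$:

$$V_\theta-V_1=-\frac{\alpha q_1q_2}{2\pi\sinh\chi}\int_0^\infty\big[T(\chi-s)-T(\chi+s)\big]\,\frac{F'(s)}{\sinh s}\,ds.\tag{6.6}$$

### C. The Sign of the Effect

The partial fraction expansion of $\coth$ gives

$$-\partial_\theta F=\theta\;\frac{\chi}{\sinh\chi}\;\frac{\theta\chi}{\sinh\theta\chi}\;\sum_{n\ge1}\frac2{\theta^2\chi^2+n^2\pi^2}.\tag{6.7}$$

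Since $x/\sinh x=\prod_n(1+x^2/n^2\pi^2)^{-1}$, each factor is a completely monotone function of $\chi^2$. So is their product. It follows that, for $\theta>0$,

$$\frac{\partial_\theta F'}{\sinh\chi}=\frac{2\chi}{\sinh\chi}\left[-\frac{d(-\partial_\theta F)}{d(\chi^2)}\right]$$

is positive and decreases strictly to zero. Such a function has a positive sine transform. Also, the bracket in (6.6) is positive for $\chi,s>0$, because $T$ decreases with $|s|$.

Hence **$\epsilon(\omega)$ increases strictly with temperature for every real $\omega$, and $(V_\theta-V_1)/q_1q_2$ decreases strictly with temperature at every separation.** The Rindler vacuum is the state of strongest interaction. Since $F=0$ at $\theta=1$ and $|\sin\omega\chi|\le|\omega|\sinh\chi$, we also have, for $\theta<1$,

$$0<1-\epsilon(\omega)\le\frac{\alpha(1-\theta^2)}{3\pi(\omega^2+1)}.\tag{6.8}$$

The calculation of this section is independent of Sections III–V, and it provides two checks on them.

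First, the bracket in (6.6) equals $2e^{-\chi}[(1+\chi)\sinh s-s\cosh s]$ for $s<\chi$. At large $r$, where $\chi\simeq\ln(r^2/\xi_1\xi_2)$, this gives

$$\frac{V_\theta-V_1}{V_{\rm cl}}=\frac\alpha{6\pi}(1-\theta^2)\,\big[\ln(a_1r)+\ln(a_2r)\big]+O(\alpha).$$

This matches (5.5) when $r$ is replaced by the Compton wavelength.

Second, the uniform field $\xi^2$ is an eigenfunction with $\omega=i$, and $\hat\Lambda(i)=F(0)/2\pi^2=(1-\theta^2)/12\pi^2$. The limit $m\to0$ of (4.4) gives the same coefficient, by (4.6). The quantity $-4\pi\alpha\hat\Lambda(i)=\alpha(\theta^2-1)/3\pi$ is the photon counterpart of the squared thermal mass of Ref. [6].

## VII. THE LARMOR FORCE AS A POLARON ENERGY

Define the mutual stress of the two fields on the horizon,

$$\mathcal F_{12}=\frac{q_1q_2}{8\pi}\int\mathcal E_1\mathcal E_2\,d^2y=4q_1q_2\,\xi_1^2\xi_2^2\int_0^1\frac{t(1-t)\,dt}{[t\xi_1^2+(1-t)\xi_2^2+t(1-t)r^2]^3}.\tag{7.1}$$

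The second form follows by Feynman's combination of denominators. For a single charge it reduces to the identity of Alexander and Gerlach,

$$\mathcal F_{11}=\tfrac23q^2a^2=P .$$

We now show that this stress governs the quantum correction when $m\xi_1$ and $m\xi_2$ are large.

Fix the positions and let $m\to\infty$. By (2.3), the remainder $\varphi_i+\frac12\mathcal E_i\xi^2$ has transverse $L^2$ norm $O(\xi^4)$ for $\xi<\xi_i/2$. The region $\xi>\xi_i/2$ contributes an exponentially small amount to $\|\cdot\|_{\mathbb R^2}$. Hence

$$\|\mathcal E_i\xi^2\|_{\mathbb R^2}=O(m^{-1}),\qquad \|\varphi_i+\tfrac12\mathcal E_i\xi^2\|_{\mathbb R^2}=O(m^{-3}).$$

Equation (3.6) then gives

$$B(\varphi_1,\varphi_2)=\tfrac14\,{\rm Re}\int\frac{d^2k}{(2\pi)^2}\,\tilde{\mathcal E}_1^*\,\tilde{\mathcal E}_2\,Y(\mathbf k)+O(m^{-4}),\qquad Y(\mathbf k)=\iint\xi\xi'\,b(\mathbf k;\xi,\xi')\,d\xi\,d\xi'.\tag{7.2}$$

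By scaling, $Y(\mathbf k)=m^{-2}Y_1(\mathbf k/m)$. The function $Y_1$ is rotation invariant. By (3.5) it is bounded and analytic in a strip. Therefore

$$|Y(\mathbf k)-Y(0)|\le Ck^2/m^4\tag{7.3}$$

for all real $\mathbf k$. The gradients of the $\mathcal E_i$ are square integrable, so replacing $Y(\mathbf k)$ by $Y(0)$ in (7.2) costs only $O(m^{-4})$. Finally, ${\rm Re}\,Y(0)$ is the number (4.5).

We conclude that **the leading correction is a fixed multiple of the horizon stress:**

$$\boxed{\;V_\theta-V_1=\frac{c_\theta}{m^2}\,\mathcal F_{12}+O(\alpha m^{-4}),\;}\tag{7.4}$$

with $c_\theta$ given by (5.4). The error bound is uniform in $r$ and holds also at coincident positions. At large $r$ one has $\mathcal F_{12}/V_{\rm cl}\to a_1^2+a_2^2$, in agreement with (5.4).

For a single charge, Eq. (2.10) gives

$$\boxed{\;U_\theta-U_1=\frac{c_\theta}{2m^2}\,P+O(\alpha m^{-4}),\qquad \frac{c_0}{2m^2}\,P=\frac{17\alpha}{720\pi}\,\frac P{m^2}.\;}\tag{7.5}$$

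The locally measured force derived from a boost energy $U$ is $-\xi^{-1}dU/d\xi$. The leading term of (7.5) therefore pushes the charge away from the horizon with the force

$$c_\theta\,(a/m)^2\,P.\tag{7.6}$$

The coefficient can be checked near $\theta=1$, where the Euclidean section is a slightly conical plane. Drummond and Hathrell [13] found couplings to $RF^2$, $R_{\mu\nu}F^{\mu\rho}F^\nu{}_\rho$ and $R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}$. In rationalized units their coefficients are $(-5,26,-2)\,\alpha/(720\pi m^2)$. On the tip of the cone these invariants integrate to $(4,2,4)$ times the deficit angle times the squared normal field.

Divide their sum by the period $2\pi/\theta$ and convert to Gaussian units. The resulting free energy per unit area has magnitude $\alpha(1-\theta)E^2/(120\pi^2m^2)$. Equation (7.5) gives $c_\theta E^2/(16\pi m^2)$, which is the same to first order in $1-\theta$. The polynomial $(1-\theta^2)(17+7\theta^2)$ itself is familiar from the energy density of an accelerated massless Dirac gas [14].

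## VIII. WHAT KIND OF POLARON?

The question of Ref. [3] has an affirmative answer. Far apart, two charges in the Rindler vacuum interact by the classical law, with each charge multiplied by $1+\eta(m/a)$. The analogy with a crystal fails in two respects: the medium strengthens the interaction, and the factor depends on the distance of each charge from the horizon.

At small acceleration one might have expected a correction of order $e^{-2m/a}$. The actual correction is a power of $a/m$, and Eq. (3.5) shows why. The electron spectrum has no gap in the accelerated frame, and the two states respond differently within a Compton wavelength of the horizon. The Coulomb field reaches that layer however distant the charge is. The energy stored there is proportional to the integral of $E^2$ over the horizon, and that integral is the Larmor force.

These results are first-order coefficients in $\alpha$. They do not sum the logarithms that appear when $\alpha\ln(a/m)$, or for $m=0$ the quantity $\alpha\ln(ar)$, is of order one. The metric has been held fixed, although the stress tensor of every state with $\theta\ne1$ diverges on the horizon. A charge accelerated through the ordinary vacuum has $\theta=1$, and for it all the corrections found here vanish.
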